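\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\vol}{\operatorname{vol}}

\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{hypotheses*}{Standing hypotheses (SH)}

\title[Ergodic flows with stopping points]{Historic behaviour for arbitrary ergodic flows with stopping points in general position}
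\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We slow down an ergodic volume-preserving flow on a closed $d$-manifold so that it stops, to order $s$, at $N\ge2$ points. If $s>d$, or if $s=d=2$, then for almost every position of these points the time averages of almost every orbit accumulate on all $N$ Dirac masses. No Diophantine or mixing assumption is made, and the statement is false for every other pair $(d,s)$. We also determine the whole set of limit measures for typical linear flows in any dimension and typical area-preserving flows in any genus. For quadratic stopping points on the two-torus it is a star with $N$ branches for almost every parameter, and the full simplex for generic parameters. This answers a question of Andersson and Guih\'eneuf.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

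In the planar flow known as Bowen's eye, orbits spiral towards a cycle of two saddles, and each passage near a saddle lasts long enough to upset the statistics gathered so far. Time averages then diverge on an open set \cite{Ta1}. Following Ruelle \cite{Ru}, one speaks of \emph{historic behaviour} when they diverge on a set of positive volume, and Takens \cite{Ta2} asked how persistent this can be. Kiriki and Soma \cite{KiSo}, for example, found it densely in Newhouse domains.

In transitive systems, the simplest source of historic behaviour is a competition between several neutral fixed points. It has been analysed in two settings which have little in common.

The first is that of interval maps which expand away from such points. The case of two points was treated by Aaronson, Thaler and Zweim\"uller \cite{ATZ} and by Coates and Luzzatto \cite{CL}. For any number of equally and sufficiently sticky points, Coates, Melbourne and Talebi \cite{CMT} proved that time averages accumulate on the whole simplex spanned by the Dirac masses. Coates and Schindler \cite{CS} recently showed that, in the borderline case, they accumulate on a star. These proofs rest on strong mixing properties of an induced map.

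The second is that of linear flows on tori, multiplied by a function with finitely many zeros (see also Saghin, Sun and Vargas \cite{SSV} for transitive flows with atomic physical measures). Dolgopyat and Fayad \cite[\S8.3]{DF} asked which measures describe their typical orbits. Andersson and Guih\'eneuf \cite{AG} considered two quadratic zeros on $\T^2$. They obtained historic behaviour for almost every slope, oscillation between the two Dirac masses for generic parameters, and a physical measure for a dense set of parameters. They conjectured that full oscillation also occurs almost surely, which Kanigowski and Schindler \cite{KS} confirmed. They also asked what happens with three zeros. Here the proofs rest on continued fractions.

We show that neither mixing nor arithmetic is needed. When the stopping points are placed at random, whether ergodicity alone forces historic behaviour is decided by the dimension and the order of the zeros.

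\subsection*{Setting and summary of results}

We fix an integer $N\ge2$ throughout.

\begin{hypotheses*}
A \emph{flow with stopping points $P=(p_1,\dots,p_N)$ of order $s\ge1$} is the flow $\phi^t$ of a vector field $\varphi X_0$ on $M$, where
\begin{enumerate}
\item $M$ is a closed connected Riemannian manifold of dimension $d\ge2$, with a probability measure $m$ of smooth positive density;
\item $X_0$ is a $C^1$ vector field whose flow $\phi_0^t$ preserves $m$ and is ergodic;
\item $\varphi\ge0$ is Lipschitz and vanishes exactly at the distinct points $p_1,\dots,p_N$;
\item near $p_i$, the quotient $\varphi/\dist(\cdot,p_i)^s$ lies between two positive constants.
\end{enumerate}
\end{hypotheses*}

The field $X_0$ may have zeros of its own. Let $p\omega(x)$ be the set of weak-$*$ accumulation points, as $t\to\infty$, of the empirical measures
\[\mu_x^t=\frac1t\int_0^t\delta_{\phi^u(x)}\,du,\]
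and let $\Delta$ be the simplex spanned by $\delta_{p_1},\dots,\delta_{p_N}$. We say that $\phi^t$ has \emph{extreme historic behaviour} if $p\omega(x)$ contains every $\delta_{p_i}$ for almost every $x$. Such a flow has no physical measure. For $N=2$ the condition amounts to $p\omega(x)=\Delta$, as in \cite{AG}.

We call the pair $(X_0,s)$ \emph{almost surely historic} if there is a set of full measure in $M^N$ such that, for $P$ in this set, every flow satisfying (SH) with data $X_0$, $P$, $s$ has extreme historic behaviour.

\begin{theo}\label{A}
Let $d\ge2$ and $s\ge1$. The following are equivalent:
\begin{enumerate}[(i)]
\item $(X_0,s)$ is almost surely historic for every ergodic volume-preserving $C^1$ vector field $X_0$ on every closed $d$-manifold;
\item $s>d$, or $s=d=2$.
\end{enumerate}
\end{theo}

In particular the theorem of Kanigowski and Schindler holds for every ergodic area-preserving flow on every closed surface, with any number of stopping points.

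For $s<d$ the invariant measure $\varphi^{-1}m$ is finite, so (i) fails for a trivial reason. The critical order $s=d$ is more delicate. Call $X_0$ \emph{polynomially ergodic} if there are $C,a>0$ and an integer $\ell$ such that, for all smooth $g$ and all $T\ge1$,
\[\Big\|\frac1T\int_0^Tg\circ\phi_0^t\,dt-\int g\,dm\Big\|_{L^1(m)}\le CT^{-a}\|g\|_{C^\ell}.\]
Any polynomial rate of mixing implies this. Geodesic and horocycle flows of closed hyperbolic surfaces are examples.

\begin{theo}\label{B}
Let $s=d\ge3$.
\begin{enumerate}
\item If $X_0$ is polynomially ergodic, or is any ergodic constant vector field on $\T^d$, then $(X_0,s)$ is almost surely historic.
\item There is a uniquely ergodic volume-preserving $C^\infty$ vector field $X_0$ on $\T^d$ with the following property. For almost every $P$, if $\varphi\sim c_i\dist(\cdot,p_i)^d$ at each $p_i$, then
\[\mu_x^t\longrightarrow\frac{\sum_i c_i^{-1}\delta_{p_i}}{\sum_ic_i^{-1}}\qquad\text{for almost every }x.\]
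\end{enumerate}
\end{theo}

\begin{remark}
The examples of physical measures in \cite{AG} show that, for $s=d=2$, one cannot replace almost every $P$ by every $P$. Note also that stopping points disappear under perturbation, so our results do not provide an open set of vector fields with historic behaviour.
\end{remark}

The strategy is to freeze the orbit and move the stopping points. The time spent near $p$ is then the value at $p$ of a potential generated by the orbit. If no stopping point ever dominates, a zero-one law shows that this potential has the same order of growth at almost every $p$. For $s>d$ we rule this out by a covering argument. For $s=d$ we prove a relative form of Aaronson's theorem on non-integrable Birkhoff sums. It says that a common order of growth is only possible if the potential is produced by a set of times of arbitrarily small density. This cannot happen on a surface, and Theorem~\ref{B}(2) shows that it can in higher dimension.

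\subsection*{The set of limit measures for more than two stopping points}

For three stopping points on $\T^2$, Andersson and Guih\'eneuf ask in the introduction of \cite{AG} whether $p\omega(x)=\Delta$ for almost every parameter, whether this holds for generic parameters, and otherwise what the dimension of $p\omega(x)$ is.

We call the zeros of $\varphi$ \emph{homogeneous} if, in a chart centred at $p_i$, one has $\varphi\sim\Psi_i$, where $\Psi_i$ is continuous, even, positive away from $0$ and homogeneous of degree $s$. When $s=d$, let $v_i$ be the volume of $\{\Psi_i<1\}$, measured with the density of $m$ at $p_i$, and put
\[\mu_\infty=\frac{\sum_iv_i\delta_{p_i}}{\sum_iv_i}.\]
For nondegenerate quadratic zeros on $\T^2$, $v_i$ is proportional to $(\det D^2\varphi(p_i))^{-1/2}$. On a surface, the return map of $X_0$ to a transverse arc is an interval exchange (Lemma~\ref{iet}). Full measure and residual sets of interval exchanges refer to the length data, for each irreducible permutation.

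\begin{theo}\label{C}
Suppose that the zeros of $\varphi$ are homogeneous.
\begin{enumerate}
\item Let $s=d$. Assume that $X_0=(1,\alpha)$ on $\T^d$ with $\alpha$ in a certain set of full measure, or that $d=2$ and $X_0$ has a return map in a certain full measure set of interval exchanges. Then for almost every $P$,
\[p\omega(x)=\bigcup_{i=1}^N[\mu_\infty,\delta_{p_i}]\qquad\text{for almost every }x.\]
\item Let $s>d$. Assume that $X_0=(1,\alpha)$ on $\T^d$ with $\alpha$ in a certain set of full measure, or that $d=2$ and $X_0$ is arbitrary. Then for almost every $P$, $p\omega(x)=\Delta$ for almost every $x$.
\item Let $s=d=2$. Assume that $X_0=(1,\alpha)$ with $\alpha$ a Liouville number, or that $X_0$ has a return map in a certain residual set of interval exchanges. Then for a residual set of $P$, $p\omega(x)=\Delta$ for almost every $x$. On $\T^2$ this conclusion also holds for a residual set of pairs $(\alpha,P)$.
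\end{enumerate}
\end{theo}

So three quadratic stopping points on $\T^2$ give a tripod for almost every parameter, and the whole triangle for generic ones. The shapes in (1) and (2) are those found for intermittent maps in \cite{CS} and \cite{CMT}.

\subsection*{Outline of the paper}

Section~\ref{SecLimit} expresses limit measures through potentials and contains the zero-one law. Section~\ref{SecSpecial} collects facts on return maps, and Section~\ref{SecEst} the main estimates. The positive parts of Theorems~\ref{A} and~\ref{B} are proved in Section~\ref{SecExtreme}, Theorem~\ref{C} in Section~\ref{SecShape}, and the negative parts in Section~\ref{SecPhys}.

Powers of $M$ carry the product measure. The letters $c,C$ denote positive constants which may change from one statement to another.

\section{Limit measures}\label{SecLimit}

\subsection{The potential of an orbit}

Let $\nu_T^x=\int_0^T\delta_{\phi_0^t(x)}\,dt$, and set
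\[U_T(x,p)=\int\dist(\cdot,p)^{-s}\,d\nu_T^x .\]
Then $U_T\ge cT$, and $U_T(x,p)$ is finite if $p$ is not on the $\phi_0$-orbit of $x$. For a tuple $Q$ of points we write $U_T(x,Q)=\sum_{q\in Q}U_T(x,q)$. Given disjoint closed neighbourhoods $B_i$ of the $p_i$, put
\[V_i(T)=\int_{B_i}\varphi^{-1}\,d\nu_T^x .\]

\begin{lemma}\label{limit}
If $s<d$, then $\mu_x^t$ converges to a multiple of $\varphi^{-1}m$ for almost every $x$. If $s\ge d$, then for almost every $x$,
\begin{enumerate}
\item $V_i(T)/U_T(x,p_i)$ stays between two positive constants for large $T$;
\item $p\omega(x)$ is the set of accumulation points of $\sum_iV_i(T)\delta_{p_i}/\sum_iV_i(T)$.
\end{enumerate}
Moreover $p\omega(x)$ is connected and almost everywhere constant.
\end{lemma}

\begin{proof}
The $\phi_0$-orbit of almost every $x$ avoids $P$. For such $x$, let $t(T)=\int\varphi^{-1}d\nu_T^x$. Then $\phi^{t(T)}(x)=\phi_0^T(x)$ and $\mu_x^{t(T)}=\varphi^{-1}\nu_T^x/t(T)$. If $s<d$, then $\varphi^{-1}$ is integrable and Birkhoff's theorem applies.

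If $s\ge d$, the same theorem gives $V_i(T)/T\to\infty$. The complement of any neighbourhood of $P$ has mass $O(T)$ for $\varphi^{-1}\nu_T^x$, and $M\setminus B_i$ contributes $O(T)$ to $U_T(x,p_i)$. This proves (1) and (2). Finally, as in \cite[\S3]{AG}, $p\omega(x)$ is connected because $t\mapsto\mu_x^t$ is continuous, and almost everywhere constant because it is a measurable invariant function of $x$.
\end{proof}

\subsection{A zero-one law}

\begin{definition}
A \emph{normalization} of $(X_0,s)$ is a measurable function $h\ge c$ on $M$ such that $H_T(x)=\int h\,d\nu_T^x$ is almost everywhere finite and
\begin{align}
&H_T(x)/T\to\infty &&\text{for almost every }x\in M,\label{N1}\\
&\sup_{T\ge1}U_T(x,p)/H_T(x)<\infty &&\text{for almost every }(x,p)\in M^2,\label{N2}\\
&\liminf_{T\to\infty}U_T(x,Q)/H_T(x)>0 &&\text{for almost every }(x,Q)\in M\times M^{N-1}.\label{N3}
\end{align}
\end{definition}

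\begin{proposition}\label{alternative}
Let $s\ge d$. If $(X_0,s)$ has no normalization, it is almost surely historic.
\end{proposition}

\begin{proof}
The group $\R^{N+1}$ acts ergodically on $M\times M^N$, by applying $\phi_0$ to each coordinate separately. We work in the invariant set of full measure where no $p_i$ is on the orbit of $x$. Let $G$ be the set of $(x,P)$ such that
\[\limsup_{T\to\infty}\frac{U_T(x,p_1)}{U_T(x,p_2)+\dots+U_T(x,p_N)}=\infty .\]
Each $\phi_0^t$ is bi-Lipschitz, so $G$ is invariant under the diagonal flow. For the same reason, if $t\ge0$,
\[U_T(x,\phi_0^tp)\le U_t(x,\phi_0^tp)+C_tU_T(x,p)=O(U_T(x,p))\qquad(T\to\infty).\]
Hence $G$ is sent into itself when $p_1$ is moved backwards, or another $p_i$ is moved forwards. These maps preserve the measure, so they preserve $G$ modulo null sets. Together with the diagonal flow they generate the action. Thus $G$ has measure $0$ or $1$.

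If the measure is $1$, we permute the indices and conclude by Fubini's theorem and Lemma~\ref{limit}. If it is $0$, then $U_T(x,p)=O(U_T(x,Q'))$ for almost every $(x,p,Q')\in M^2\times M^{N-1}$. Summing over $N-1$ values of $p$ and exchanging the two tuples, we also get $U_T(x,Q')=O(U_T(x,Q))$ for almost every $(x,Q,Q')$. Fix $Q'$ for which both bounds hold almost everywhere. The function $h=\sum_{q\in Q'}\dist(\cdot,q)^{-s}$ satisfies \eqref{N2} and \eqref{N3}. It is not integrable, so it satisfies \eqref{N1} as well.
\end{proof}

\section{Special flows}\label{SecSpecial}

\subsection{Return maps}

Put $k=d-1$. We use a transverse section $\Sigma$ in two cases.
\begin{itemize}
\item[(L)] $X_0=(1,\alpha)$ on $\T^d$, and $\Sigma=\{0\}\times\T^k$. Differences of points of $\Sigma$ are taken in $[-\frac12,\frac12)^k$.
\item[(S)] $d=2$, and $\Sigma$ is a closed transverse arc, identified with $[0,1]$ by the normalized flux of $X_0$.
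\end{itemize}
We write $|E|$ for the Lebesgue measure of a subset of $\Sigma$ or $\Sigma^N$. Let $\Sigma'$ be the set of interior points of $\Sigma$ whose first return exists and is interior. It is open and of full measure. The return map $R$ preserves Lebesgue measure and is ergodic, and the return time $\tau$ is integrable. The map $(y,t)\mapsto\phi_0^t(y)$, for $y\in\Sigma'$ and $0<t<\tau(y)$, gives coordinates on an open set of full measure in $M$, in which $m$ is a multiple of $dy\,dt$. We call $y$ the \emph{foot} of $\phi_0^t(y)$.

The next fact is classical for flows with nondegenerate saddles. We include a proof because nothing is assumed on the zeros of $X_0$ or on orientability.

\begin{lemma}\label{iet}
In case (S), $R$ agrees almost everywhere with an exchange of finitely many intervals, possibly with flips.
\end{lemma}

\begin{proof}
Cutting $M$ along $\Sigma$ gives a compact connected surface $S$, bounded by two copies $\Sigma^\pm$ of $\Sigma$ which share their endpoints. Take $y_1<\dots<y_n$ in $\Sigma'$. The orbit arcs from $y_i$ to $Ry_i$ are disjoint and join $\Sigma^+$ to $\Sigma^-$. Cut $S$ along them. A resulting piece $F$ has $e(F)\ge1$ sides which are orbit arcs, and as many sides in $\partial S$. Also
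\[\chi(S)=\sum_F\big(\chi(F)-e(F)/2\big).\]
Call $F$ regular if it is a disc with $e(F)=2$ which contains no endpoint of $\Sigma$. A piece with $e(F)=1$ contains an endpoint. So there are at most two non-regular discs with $e(F)\le2$, and each contributes at most $1/2$ to the sum. Regular pieces contribute $0$, and any other piece at most $-e(F)/6$. Hence the non-regular pieces have at most $b=10-6\chi(S)$ sides in $\partial S$.

A regular piece has one side in $\Sigma^+$ and one in $\Sigma^-$, and their lengths are equal by the divergence theorem. Therefore $|Ry_{i+1}-Ry_i|=y_{i+1}-y_i$ for all but at most $b$ indices. As the $y_i$ are arbitrary, all but at most $b$ points of $\Sigma$ have a neighbourhood in which $R|_{\Sigma'}$ preserves distances. Since $\Sigma'$ is dense, $R$ is given by a single isometry between consecutive exceptional points.
\end{proof}

Suppose that the zeros are homogeneous and that $p_i$ has foot $y_i$. Write $\Psi_i$ in the coordinates above and set
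\[K_i(v)=\int_\R\frac{dt}{\Psi_i(v,t)},\qquad S_n^i(x)=\sum_{j<n}K_i(R^jx-y_i).\]
For $s\ge d$, the kernel $K_i$ is continuous, positive and even on $\R^k\setminus\{0\}$, and homogeneous of degree $1-s$. Let $T_n$ be the time of the $n$-th return of $x$ under $\phi_0$.

\begin{lemma}\label{sums}
If $s\ge d$, then $V_i(T_n)\sim S_n^i(x)$ for almost every $x\in\Sigma$. If $s=d$, the numbers $\kappa_i=\vol\{K_i>1\}$ are proportional to the weights of $\mu_\infty$.
\end{lemma}

\begin{proof}
Take for $B_i$ a small flow box. The passage starting from $y_i+v$ contributes $(1+o(1))K_i(v)$ to $V_i$ as $v\to0$, and both quantities are bounded for $v$ away from $0$. Since $K_i$ is not integrable, $S_n^i(x)/n\to\infty$ almost everywhere. The first claim follows.

If $s=d$, the measure $dv\,dt/\Psi_i$ is invariant under dilations. It thus gives the same mass to $\{1<|v|<2\}$ and $\{1<|(v,t)|<2\}$, which are both fundamental domains for the dilation by $2$, modulo null sets. In polar coordinates this reads $k\kappa_i=d\vol\{\Psi_i<1\}$.
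\end{proof}

\subsection{Spacing of orbits}

In case (S), the following lemma uses the towers of Katok's proof that interval exchanges are not mixing \cite{Ka}.

\begin{lemma}\label{separated}
In case (S), and in case (L) for almost every $\alpha$, there are $c>0$ and arbitrarily large $n$ with the following property. Put $w=cn^{-1/k}$. For $x$ in a set $\Sigma_n$ of measure at least $c$, the balls $B(R^jx,w)$, $0\le j<n$, are disjoint and contained in $\Sigma$, and $R$ sends each of them to the next by a map with linear part $\pm\mathrm{id}$.
\end{lemma}

\begin{proof}
In case (S), the map induced on a subinterval $J$ gives a partition of $\Sigma$, modulo null sets, into at most $b'$ towers whose floors are intervals mapped isometrically. The number $b'$ does not depend on $J$, since each discontinuity of $R$ and each endpoint of $J$ accounts for a bounded number of cuts. One tower has measure at least $1/b'$, and its height tends to infinity as $|J|\to0$. Let $n$ be the integer part of half the height, and $\Sigma_n$ the union of the middle thirds of the lowest $n$ floors. Then $c=1/(9b')$ is suitable.

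In case (L) we need $|j\alpha|\ge2cn^{-1/k}$ in $\T^k$ for $0<j<n$. For each $n$ this fails for a set of $\alpha\in\T^k$ of measure $O(c^k)$. So the set where it fails for all large $n$ has measure $O(c^k)$. Now let $c\to0$.
\end{proof}

Put $L_n=\exp((\log n)^{1/3})$. We call $R$ \emph{well distributed} if
\[\card\{j<n:R^jx\in J\}=(1+o(1))\,n|J|\qquad(n\to\infty),\]
uniformly in $x$ and in the cubes $J\subset\Sigma$, parallel to the axes, with $|J|\ge L_n/n$.

\begin{lemma}\label{well}
Almost every translation of $\T^k$ and almost every interval exchange is well distributed.
\end{lemma}

\begin{proof}
For almost every translation, a theorem of Beck \cite{Be} (due to Khinchin for $k=1$) bounds the error in the number of visits by $O((\log n)^{k+1})$, uniformly over boxes. This is $o(L_n)$.

For interval exchanges we use Ulcigrai's Diophantine condition \cite[Proposition~3.2]{Ul}. After grouping a fixed number of consecutive steps, it gives the following. Almost every interval exchange has a sequence of Rauzy--Veech induction times, with tower widths $\lambda^\ell$, heights $h^\ell$ and integer matrices $A_\ell$ satisfying $\lambda^\ell=A_\ell\lambda^{\ell+1}$ and $h^{\ell+1}=A_\ell^{\mathsf T}h^\ell$, such that for $\ell\ge1$
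\begin{itemize}
\item $\lambda^\ell_i\le C\lambda^\ell_j$ for all $i,j$, and $\|A_\ell\|\le C\ell^C$;
\item $A_\ell$ is positive and maps the positive cone to a set of diameter at most $C$ in the Hilbert metric.
\end{itemize}

Fix $\eps>0$. The $A_\ell$ contract the Hilbert metric uniformly. So there is $r$, independent of $\ell$, such that the columns of $B=A_\ell\cdots A_{\ell+r-1}$ are within distance $\eps$ of $\lambda^\ell$. Since $\sum_i\lambda_i^\ell h_i^\ell=1$, this gives
\[e^{-\eps}\lambda_i^\ell\le B_{ij}/h_j^{\ell+r}\le e^{\eps}\lambda_i^\ell .\]
Thus an orbit crossing a tower of level $\ell+r$ visits each floor of level $\ell$ with a frequency equal to its length, up to a factor $e^{\pm\eps}$.

Given $J$, let $\ell$ be the first level whose floors all have length at most $\eps|J|$. Then $J$ lies between two unions of floors of measure $(1+O(\eps))|J|$. It remains to check that $\max h^{\ell+r}=o(n)$, for then an orbit segment of length $n$ lies between two unions of complete crossings of length $n+o(n)$. This is clear if $\ell=1$. Otherwise $\max h^{\ell-1}\le1/\min\lambda^{\ell-1}\le Cn/(\eps L_n)$. The smallest height at least doubles at each level, so $\ell=O(\log n)$. Hence $\max h^{\ell+r}\le(\log n)^{C(\eps)}n/L_n=o(n)$.
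\end{proof}

\section{Three estimates}\label{SecEst}

\subsection{Bounded potentials are small}

The first estimate is a variant of the classical bound for the Marcinkiewicz integral \cite[Chapter~I]{St}.

\begin{lemma}\label{marc}
Let $s>d$. Let $\nu$ be a finite measure on $M$ whose potential $U(p)=\int\dist(\cdot,p)^{-s}d\nu$ is at most $A$ on a nonempty closed set $E$. Then for every $\rho>0$,
\[\int_EU\,dm\le C\nu(M)\rho^{d-s}+CA\,m\{0<\dist(\cdot,E)<2\rho\},\]
where $C$ depends only on $(M,m)$ and $s$.
\end{lemma}

\begin{proof}
For $p\in E$ we have $\nu(B(p,r))\le Ar^s$. Covering $E$ by $O(r^{-d})$ such balls and letting $r\to0$ gives $\nu(E)=0$. With $\delta=\dist(\cdot,E)$, Fubini's theorem yields
\[\int_EU\,dm\le C\int_{M\setminus E}\delta^{d-s}\,d\nu .\]
The region $\{\delta\ge\rho\}$ gives the first term. By Vitali's lemma, $\{0<\delta<\rho\}$ contains points $z_j$, with $\delta_j=\delta(z_j)$, such that the balls $B(z_j,\delta_j/2)$ cover it and the balls $B(z_j,\delta_j/10)$ are disjoint. On $B(z_j,\delta_j/2)$ we have $\delta\ge\delta_j/2$, and this ball has $\nu$-measure at most $A(3\delta_j/2)^s$. It therefore contributes at most $CA\delta_j^d$. The smaller balls lie in $\{0<\delta<2\rho\}$, so summing over $j$ gives the second term.
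\end{proof}

\subsection{A relative form of Aaronson's theorem}

Aaronson's theorem \cite{Aa1} concerns the Birkhoff sums $S_nf$ of a non-integrable function $f\ge0$ over an ergodic probability-preserving map. It states that for any positive numbers $a_n$, either $\limsup S_nf/a_n=\infty$ almost everywhere, or $\liminf S_nf/a_n=0$ almost everywhere. Our normalizing sequences depend on $x$, and the next lemma serves as a substitute. The idea of inducing on a set where the bound is uniform is Aaronson's \cite[\S2.3]{Aa2}.

\begin{lemma}\label{relative}
Let $F$ be an invertible measure-preserving map of $(M,m)$. Let $f\ge0$ on $M^2$ and $h>0$ on $M$ be measurable and almost everywhere finite, with
\begin{equation}\label{supbound}
\sup_{n\ge1}\ \sum_{j<n}f(F^jx,p)\Big/\sum_{j<n}h(F^jx)<\infty\qquad\text{for almost every }(x,p).
\end{equation}
For every $\eps>0$ there are a set $A\subset M^2$ of measure at least $1-\eps$, a set $D\subset M$ of measure at most $\eps$, and a number $L$, such that for almost every $x$ and all $n$,
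\[\int_{A_x}\ \sum_{j<n,\ F^jx\notin D}f(F^jx,p)\,dm(p)\le Ln+\eps\sum_{j<n}h(F^jx).\]
Here $A_x=\{p:(x,p)\in A\}$.
\end{lemma}

The important point is that $D$ does not depend on $p$.

\begin{proof}
Choose $K$ such that the set $A$ where the supremum in \eqref{supbound} is at most $K$ has measure at least $1-\eps$. By Poincar\'e recurrence, almost every orbit of $F\times\mathrm{id}$ which meets $A$ splits into finite \emph{blocks}, each starting at a visit to $A$ and ending just before the next. Let $B\subset M^2$ be the union of the blocks on which $\max f>L$. Its measure tends to $0$ as $L\to\infty$. So for large $L$ the set
\[D=\{x:m(B_x)>\eps/K\}\]
has measure at most $\eps$.

Fix $x$ and $n$. For $i\ge0$, let $i'$ be the first time $j\ge i$ with $F^jx\notin D$, if there is one. It depends on $x$ only. Let $p\in A_x$, so that a block starts at time $0$. The blocks outside $B$ contribute at most $Ln$ to the sum in the statement. Consider a block in $B$ which starts at time $a$ and contributes to that sum. Let $b$ be its last time before $n$ such that $F^bx\notin D$. Its contribution is at most
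\[\sum_{j=a}^bf(F^jx,p)\le K\sum_{i=a}^bh(F^ix).\]
For $a\le i\le b$ we have $i\le i'\le b$, and so $(F^{i'}x,p)\in B$. Altogether,
\[\sum_{j<n,\ F^jx\notin D}f(F^jx,p)\le Ln+K\sum_{i\,:\,i'<n}h(F^ix)\,\mathbf 1_B(F^{i'}x,p).\]
Since $F^{i'}x\notin D$, each indicator has integral at most $\eps/K$ with respect to $p$.
\end{proof}

\subsection{A lower bound at the critical order}

\begin{definition}
The field $X_0$ is \emph{filling} if there are $c,\gamma>0$ such that, for arbitrarily large integers $T$ and some $r=r(T)\le T^{-\gamma}$, the set
\[W=\{(x,p):\nu_T^x(B(p,r))\ge cTr^d\}\]
has measure at least $c$.
\end{definition}

\begin{lemma}\label{lower}
If $X_0$ is filling and $s=d$, there are $c'>0$ and arbitrarily large integers $T$ such that $U_T\ge c'T\log T$ on a subset of $M^2$ of measure at least $c'$.
\end{lemma}

\begin{proof}
Consider the radii $\rho=2^jr\le1$, $j\ge0$. There are at least $\gamma\log_2T$ of them. Say that $\rho$ is bad for $(x,p)\in W$ if $m(W_x\cap B(p,\rho))<a\rho^d$. Cover $M$ by $O(\rho^{-d})$ balls of radius $\rho/2$. If one of them contains a point $p$ for which $\rho$ is bad, it meets $W_x$ in measure less than $a\rho^d$. So for a small constant $a$, each radius is bad on a set of measure at most $c/4$. By Markov's inequality, on a subset of $W$ of measure at least $c/2$, at least half of the radii are not bad.

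For such a pair and such a radius,
\[cTr^d\cdot a\rho^d\le\int_{B(p,\rho)}\nu_T^x(B(q,r))\,dm(q)\le Cr^d\,\nu_T^x(B(p,2\rho)).\]
To conclude, note that $\sum_\rho\rho^{-d}\nu_T^x(B(p,2\rho))\le CU_T(x,p)$.
\end{proof}

\begin{lemma}\label{filling}
If $d=2$, or if $X_0$ is polynomially ergodic, then $X_0$ is filling.
\end{lemma}

\begin{proof}
In the second case, take $r=T^{-\gamma}$ with $\gamma<a/(d+\ell)$. Choose $0\le g\le1$ supported in $B(p,r)$, with $\int g\,dm\ge cr^d$ and $\|g\|_{C^\ell}\le Cr^{-\ell}$. The $L^1$ error in the time average of $g$ is $o(r^d)$, uniformly in $p$, and Markov's inequality gives the claim.

Let $d=2$, and take $n$, $w$, $\Sigma_n$ from Lemma~\ref{separated}. Since $\tau$ is integrable, there is an integer $C_0$ such that $T_n\le T:=C_0n$ on at least half of $\Sigma_n$. Let $x$ be in this half. Fix $\eta>0$ such that $\Sigma\times[0,\eta]$ is embedded by the flow. Consider the pairs
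\[\big(\phi_0^t(x),\phi_0^{t'}(y)\big),\qquad 0<t<\eta/2<t'<\eta,\quad y\in\bigcup_{j<n}B(R^jx,w).\]
They form a set whose measure is bounded below. The orbit of the first point passes within $Cw$ of the second before time $T$. As $X_0$ is bounded, it spends a time at least $cw$ within distance $r=2Cw$ of it. Since $w$, $r$ and $Tr^2$ are all comparable to $1/T$, the field is filling.
\end{proof}

\section{Extreme historic behaviour}\label{SecExtreme}

The following statement contains Theorem~\ref{B}(1) and the implication (ii)$\Rightarrow$(i) of Theorem~\ref{A}, in view of Lemma~\ref{filling}.

\begin{theorem}\label{extreme}
The pair $(X_0,s)$ is almost surely historic in each of these cases:
\begin{enumerate}[(a)]
\item $s>d$;
\item $s=d$ and $X_0$ is filling;
\item $s=d$ and $X_0$ is a constant vector field on $\T^d$.
\end{enumerate}
\end{theorem}

By Proposition~\ref{alternative}, it is enough to assume that there is a normalization and reach a contradiction.

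\begin{proof}[Proof of (a)]
Fix $x$ which satisfies \eqref{N1}, and for which \eqref{N2} and \eqref{N3} hold for almost all $p$ and $Q$. The sets
\[E_K=\{p:U_T(x,p)\le KH_T(x)\text{ for all }T\ge1\}\]
are closed by Fatou's lemma, and $m(E_K)\to1$ as $K\to\infty$. Lemma~\ref{marc} and \eqref{N1} give
\[\limsup_{T\to\infty}\int_{E_K}\frac{U_T(x,p)}{H_T(x)}\,dm(p)\le CK\,m\{0<\dist(\cdot,E_K)<2\rho\}.\]
The right side tends to $0$ with $\rho$. Hence $U_T(x,\cdot)/H_T(x)\to0$ in measure on $M$, and therefore also on $M^{N-1}$. This contradicts \eqref{N3}.
\end{proof}

\begin{proof}[Proof of (b)]
Let $T$ run through the integers given by Lemma~\ref{lower}. By \eqref{N2} there is $K$ such that $U_T\le KH_T$ for all $T\ge1$, outside a set of measure $c'/2$. Thus
\[Z_T=\{x:H_T(x)\ge(c'/K)\,T\log T\}\]
has measure at least $c'/2$. We claim that
\begin{equation}\label{claim}
\mathbf 1_{Z_T}(x)\,U_T(x,p)/H_T(x)\longrightarrow0\quad\text{in measure on }M^2.
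\end{equation}

Fix $\eps>0$ and apply Lemma~\ref{relative} to the map $\phi_0^1$ and the functions $U_1$ and $H_1$. Write $U_T=U'+U''$, where $U'$ collects the terms $U_1(\phi_0^jx,p)$ with $\phi_0^jx\notin D$. The lemma gives
\[\int_A\mathbf 1_{Z_T}\frac{U'}{H_T}\le\eps+\frac{KL}{c'\log T}.\]
Let $Y_T$ be the set of $(x,p)$ such that $p$ is within $T^{-2}$ of $\phi_0^{[0,T]}(x)$. Its measure is $O(T^{1-2(d-1)})$, which tends to $0$. For any $z$, the integral of $\dist(z,\cdot)^{-d}$ outside $B(z,T^{-2})$ is $O(\log T)$. Integrating first in $p$, on which $D$ does not depend, we find
\[\int_{M^2\setminus Y_T}U''\le C\,m(D)\,T\log T\le C\eps\,T\log T .\]
So for large $T$ the function in \eqref{claim} has integral $O(\eps)$ over $A\setminus Y_T$, a set of measure at least $1-2\eps$. The constant is independent of $\eps$, which proves the claim.

The same convergence then holds with $Q\in M^{N-1}$ in place of $p$. Since $m(Z_T)\ge c'/2$, it contradicts \eqref{N3}.
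\end{proof}

\begin{proof}[Proof of (c)]
Fix $x$ as in (a) and put $a_T=H_T(x)$. For almost every $Q$, the quotient $U_T(x,Q)/a_T$ stays away from $0$ and $\infty$ as $T\to\infty$. Translating all the points of $Q$ by $-v$ has the same effect as translating $x$ by $v$. By Fubini's theorem there is thus one $Q$ such that $U_T(z,Q)/a_T$ stays away from $0$ and $\infty$ for almost every $z$. Choose $t>0$ such that $\phi_0^t$ is ergodic. The functions $U_{nt}(\cdot,Q)$ are the Birkhoff sums of the non-integrable function $U_t(\cdot,Q)$, so this contradicts Aaronson's theorem.
\end{proof}

\section{The star and the simplex}\label{SecShape}

Here we prove Theorem~\ref{C}. The map sending $P$ to its tuple of feet $\mathbf y=(y_1,\dots,y_N)$ is defined on an open set of full measure, where it is locally a projection. It therefore suffices to find sets of full measure, or residual sets, of $\mathbf y\in\Sigma^N$.

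\subsection{Diophantine case: proof of Theorem~\ref{C}(1)}

By Lemma~\ref{well} we may assume that $R$ is well distributed. We split $S_n^i$ into a regular part and an excess due to close visits, in the spirit of the trimmed strong laws of Auer and Schindler \cite{AS}. We then show that two excesses are eventually never large together.

The set $\{K_i>\lambda\}$ is a dilate of a fixed bounded set with null boundary, and its volume is $\kappa_i/\lambda$. For $\lambda\le n/L_n^2$ it can be approximated from inside and outside by unions of cubes of volume $L_n/n$, with uniformly small relative error. Integrating over $\lambda$ the number of visits to $y_i+\{K_i>\lambda\}$, we get
\begin{equation}\label{regular}
\sum_{j<n}\min\big(K_i(R^jx-y_i),\,n/L_n^2\big)=(\kappa_i+o(1))\,n\log n .
\end{equation}
(Bounded values of $\lambda$ only contribute $O(n)$.) For $2^\ell\le n\le2^{\ell+1}$ and $\ell$ large, $S_n^i(x)$ exceeds this sum by at most $CW_\ell(x,y_i)$, where
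\[W_\ell(x,y)=\sum_{j<2^{\ell+1}}|R^jx-y|^{-k}\,\mathbf 1\big\{|R^jx-y|^k\le2^{-\ell}L_{2^\ell}^3\big\}.\]

Fix $x$ and $\eps>0$. The points $y$ with $|R^jx-y|^k<1/(\ell2^\ell)$ for some $j<2^{\ell+1}$ form a set of measure $O(1/\ell)$. Outside this set, $W_\ell(x,\cdot)$ has integral $O(2^\ell\log(\ell L_{2^\ell}^3))=O(2^\ell\ell^{1/3})$. Hence
\[\big|\{y:W_\ell(x,y)>\eps\ell2^\ell\}\big|\le C_\eps\,\ell^{-2/3}.\]
The squares of these numbers are summable. By the Borel--Cantelli lemma, for almost every $(x,\mathbf y)$, every $\eps>0$ and all large $\ell$, at most one index $i$ satisfies $W_\ell(x,y_i)>\eps\ell2^\ell$.

Let $T_n\le T\le T_{n+1}$ with $2^\ell\le n<2^{\ell+1}$. By \eqref{regular}, Lemma~\ref{sums} and the monotonicity of $V_i$, the quotient $V_i(T)/(n\log n)$ is at least $\kappa_i-o(1)$ for every $i$, and at most $\kappa_i+o(1)$ for all but one $i$. Therefore
\[p\omega(x)\subset\bigcup_i[\mu_\infty,\delta_{p_i}].\]
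For almost every $P$, the left side is connected and contains all the $\delta_{p_i}$, by Theorem~\ref{extreme} and Lemma~\ref{filling}. The inclusion is thus an equality. \qed

\subsection{Higher order zeros: proof of Theorem~\ref{C}(2)}

Let $n$, $w$, $\Sigma_n$ be as in Lemma~\ref{separated}. Fix a unit vector $e\in\R^k$ and rational numbers $\eps,t_1,\dots,t_N\in(0,1/4)$. For $x\in\Sigma_n$ put
\[E_n^i(x)=\bigcup_{j<n}\big(R^jx\pm t_iw\,B(e,\eps)\big),\qquad E_n(x)=\prod_iE_n^i(x),\]
where both signs are included. The measure of $E_n(x)$ is bounded below, and $E_n^i(x)$ differs from its image under $R$ by a set of measure at most $2/n$.

Let $Y$ be the set of $\mathbf y$ such that, for almost every $x$, the conditions $x\in\Sigma_n$ and $\mathbf y\in E_n(x)$ hold for only finitely many $n$. We claim that $|Y|=0$. The action of $\Z^N$ on $\Sigma^N$ generated by $R$ on each factor is ergodic. So for $\delta>0$ there is $\ell$ such that the average of $\mathbf 1_Y$ over $\{0,\dots,\ell-1\}^N$ is $\delta$-close to $|Y|$ in $L^1$. Integrating this average over $E_n(x)$ gives
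\[|Y\cap E_n(x)|\ge|Y|\,|E_n(x)|-\delta-2N\ell/n .\]
If $|Y|>0$, the sets $\{(x,\mathbf y):x\in\Sigma_n,\ \mathbf y\in Y\cap E_n(x)\}$ thus have measure bounded below for large $n$. Their upper limit then has positive measure, contrary to the definition of $Y$.

Suppose that $\mathbf y\in E_n(x)$. The points $R^jx$, $j<n$, are $2w$-separated, and all but one are at distance at least $w$ from $y_i$. Since $s-1>k$, these contribute $O(w^{1-s})$ to $S_n^i(x)$. Hence
\[w^{s-1}S_n^i(x)=t_i^{1-s}K_i(e_i)+O(1)\qquad\text{for some }e_i\in B(e,\eps),\]
where $O(1)$ does not depend on $n$, $\eps$ or the $t_i$. By taking $\eps$ and the $t_i$ small, with suitable ratios $t_i/t_j$, we make the direction of $(S_n^i(x))_i$ as close as we like to any given positive direction.

So if $\mathbf y$ avoids the countably many null sets $Y$, every nonempty open subset of $\Delta$ meets $p\omega(x)$ for a set of $x$ of positive measure. As $p\omega(x)$ is closed and almost everywhere constant, it equals $\Delta$. \qed

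\subsection{Liouville case: proof of Theorem~\ref{C}(3)}

We follow a slowly drifting periodic orbit, as in \cite[\S6]{AG}. The new point is to place the feet ahead of it at distances which are different powers of the drift.

Call $R$ \emph{Liouville} if there is $c>0$ such that for every $\ell$ one can find an open interval $J$, an integer $q\ge1$ and a number $\eta$ with the following properties:
\begin{itemize}
\item $R,\dots,R^q$ are translations on $J$, the last one by $\eta$, and $|\eta|<(2q)^{-\ell}$;
\item the floors $J,RJ,\dots,R^{q-1}J$ are disjoint, and $q|J|\ge c$.
\end{itemize}

\begin{lemma}
Rotations by Liouville numbers are Liouville, with $c=1/2$. The Liouville interval exchanges form a residual set.
\end{lemma}

\begin{proof}
For a rotation, take the denominator $q$ of a suitable convergent and any arc of length $1/(2q)$.

In an exchange of $b$ intervals of rational lengths, the maximal intervals of points with a common itinerary are permuted in cycles. Each cycle contains the left endpoint of an exchanged interval, so one cycle has measure at least $1/b$. For any $\ell$, the middle half of one of its intervals is a valid $J$, with $c=1/(2b)$, for all sufficiently close exchanges. The condition for a given $\ell$ thus holds on a dense open set.
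\end{proof}

Ergodicity is also residual among interval exchanges \cite{KR}. Now let $R$ be ergodic and Liouville. Then $\eta\ne0$, and so $q\to\infty$ as $\ell\to\infty$. The floors become dense. Indeed, given an open interval, there is $j_0$ such that all points outside a set of measure $c/2$ enter it within $j_0$ steps. For large $q$, one of these points lies in the lowest $q-j_0$ floors.

As $K_i(v)$ is a multiple of $1/|v|$, we consider the vector $\sigma_n(x,\mathbf y)$ with coordinates $\sum_{j<n}|R^jx-y_i|^{-1}$. For a rational vector $\theta\in(0,1)^N$ and an integer $r\ge1$, let $\mathcal O(\theta,r)$ be the set of $\mathbf y$ such that
\[\Big|\Big\{x:\ \Big\|\frac{\sigma_n(x,\mathbf y)}{\|\sigma_n(x,\mathbf y)\|}-\frac{\theta}{\|\theta\|}\Big\|<\frac1r\ \text{ for some }n\ge r\Big\}\Big|>\frac c8 .\]
This set is open by Fatou's lemma. Let us show that it is dense.

Take a tower with $\ell$ large. Write $J=(a,a+w)$ and $z=a+w/2$, and assume $\eta>0$, the other case being symmetric. Put
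\[y_i=R^{j_i}(z+\eta^{\theta_i}),\qquad 0\le j_i<q .\]
The $j_i$ can be chosen so that $\mathbf y$ lies in a prescribed open set. Let $x=R^jx'$ with $0\le j<q$ and $a<x'<a+w/4$. Such points form a set of measure at least $c/4$. The orbit of $x$ climbs the tower repeatedly, above the points $x'+u\eta$, $u=0,1,\dots$. Let $n\ge q$ be the time at which it completes the last climb with $x'+u\eta\le z$.

The visits to the floor of $y_i$ contribute
\[\sum_u\frac1{z+\eta^{\theta_i}-x'-u\eta}=\frac1\eta\Big(\theta_i\log\frac1\eta+O(\log q)\Big)\]
to the $i$-th coordinate of $\sigma_n$, because $c/q\le w\le1/q$. The other floors are disjoint intervals of length $w$, at distance at least $w/4$ from $y_i$, and each is visited at most $w/\eta$ times. Together they contribute $O(\eta^{-1}\log q)$. Since $\log(1/\eta)\ge\ell\log q$, we have $\mathbf y\in\mathcal O(\theta,r)$ for large $\ell$.

For $\mathbf y$ in the residual set $\bigcap_{\theta,r}\mathcal O(\theta,r)$, each direction $\theta$ is a limit direction of $\sigma_n(x,\mathbf y)$ for a set of $x$ of measure at least $c/8$. By Lemmas~\ref{limit} and~\ref{sums}, $p\omega(x)=\Delta$ almost everywhere.

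Finally, for rotations the condition defining $\mathcal O(\theta,r)$, with $c=1/2$, is open in the pair $(\alpha,\mathbf y)$. It is dense because Liouville numbers are. This gives the last assertion of the theorem. \qed

\section{Physical measures in dimension at least three}\label{SecPhys}

\subsection{Statement and idea of proof}

Let $s=d\ge3$ and $M=\T^2\times\T^{d-2}$, with the flat metric and the Haar measure $m$. For a vector field $X$, let $U_T^X$ be the corresponding potential, and put
\[\rho_T^X(x,p,q)=\Big|\log\frac{U_T^X(x,p)}{U_T^X(x,q)}\Big| .\]

\begin{theorem}\label{example}
There is a uniquely ergodic $C^\infty$ vector field $X_0$ on $M$, preserving $m$, such that $\rho_T^{X_0}\to0$ almost everywhere on $M^3$.
\end{theorem}

If $\varphi\sim c_i\dist(\cdot,p_i)^d$, the proof of Lemma~\ref{limit} shows that $V_i(T)\sim U_T(x,p_i)/c_i$. So Theorem~\ref{example} implies Theorem~\ref{B}(2). Together with the case $s<d$ of Lemma~\ref{limit}, it gives the implication (i)$\Rightarrow$(ii) of Theorem~\ref{A}.

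We use approximation by conjugation, after Anosov and Katok \cite{AK}. At each stage the orbit spends a small fraction of its time running through a very fine grid. This part dominates the potential and is almost independent of $p$. The grid is swept many times, so that an unfinished sweep never matters.

Write $x=(z,y)$. For $\alpha\in\R$ and a smooth map $F:\T^2\to\R^{d-2}$, the field $X_{F,\alpha}=(1,\alpha,\partial_1F+\alpha\partial_2F)$ preserves $m$. Its flow is
\[(z,y)\mapsto\big(z_t,\ y+F(z_t)-F(z)\big),\qquad z_t=z+t(1,\alpha).\]
Let $\cC$ be the set of these fields with $\alpha$ irrational. For $X\in\cC$, the measures $\nu_T^x/T$ converge, uniformly in $x$, to the lift $\Gamma_x$ of Lebesgue measure to the graph of $z'\mapsto y+F(z')-F(z)$. Set
\[u(x,p)=\int\dist(\cdot,p)^{-d}\,d\Gamma_x\ \ge\ c_0:=(\operatorname{diam}M)^{-d}.\]
If $p$ and $q$ are off the graph, $\rho_T^X$ converges to $\rho_\infty^X=|\log(u(x,p)/u(x,q))|$. Elements of $\T^{d-2}$ act on $M$ by translation of the fibres. Distances between measures are tested on $1$-Lipschitz functions.

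\subsection{The inductive step}

Let $G_n=(n^{-1}\Z/\Z)^{d-2}$, and let $u_n(x,p)$ be the average of $u(x,p-\xi)$ over $\xi\in G_n$.

\begin{lemma}\label{grid}
For $X\in\cC$, the quotient $u_n/\log n$ converges in measure on $M^2$ to the area $\sigma$ of the unit sphere of $\R^d$.
\end{lemma}

\begin{proof}
Fix $x$. Define $\pi:M\to M$ by rounding down to $G_n$ the fibre coordinate, measured from the graph. Then $\pi$ moves points by at most $C/n$, and
\[u_n(x,p)=\int\dist(\pi x',p)^{-d}\,dm(x').\]
Where $r=\dist(x',p)>2C/n$, the integrand is $r^{-d}(1+O(1/(nr)))$. This region contributes $\sigma\log n+O(1)$. The remaining ball contributes $O(\theta^{-d})$ if $p$ is at distance at least $\theta/n$ from $\pi(M)$. As $\pi(M)$ consists of $n^{d-2}$ translates of a Lipschitz graph, the other points $p$ have measure at most $C_F\theta^{d-2}$. This tends to $0$ with $\theta$, because $d\ge3$.
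\end{proof}

\begin{lemma}\label{step}
Let $X\in\cC$ and $\eps>0$. There is $T_0$ such that every $C^\infty$ neighbourhood of $X$ contains a field $X'\in\cC$ with the following properties:
\begin{enumerate}
\item outside a subset of $M^3$ of measure $\eps$, one has $\rho_\infty^{X'}\le\eps$, and $\rho_T^{X'}\le\rho_\infty^X+\eps$ for all $T\ge T_0$;
\item all the limit measures $\Gamma'_x$ of $X'$ are $\eps$-close to $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $X=X_{F,\alpha}$ and let $\delta$ be the inverse of a large integer. We prove the statement with $O(\delta)$ in place of $\eps$, the implied constants depending only on $d$.

\emph{Step 1: a step function.} Put $G'=G_{1/\delta}$. Choose $W$, and then by Lemma~\ref{grid} a multiple $n$ of $1/\delta$, such that $a:=\sigma\log n\ge W/\delta^2$ and
\begin{equation}\label{goodpair}
\max_{\xi\in G'}u(x,p-\xi)\le W,\qquad |u_n(x,p)-a|\le\delta a
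\end{equation}
outside a set of pairs of measure $2\delta$. Put $G=G_n$ and $\mathsf n=\card G$. Choose an integer $\ell\ge\max(1/\delta,2a/(\delta c_0))$, and let $L=\ell\mathsf n/\delta$.

We form a word with letters in $G$. For each $\xi\in G'$ in turn, write a \emph{plateau} of $L$ letters equal to $\xi$, followed by a group of $\ell$ \emph{sweeps}, each of which lists $G$ once. Let $\Lambda$ be the length of the word. Let $g:\T\to G$ take its letters as values on consecutive intervals of length $1/\Lambda$. The distribution of $g$ is invariant under $G'$.

Call $\omega\in\T$ good if it lies in a plateau, at least $\delta L$ letters before the end, and at distance at least $\delta/\Lambda$ from $\Lambda^{-1}\Z$. The other points have measure at most $4\delta$. For good $\omega$, for $(x,p)$ satisfying \eqref{goodpair} and for $\tau>0$, consider
\[\Phi_\tau(p)=\Lambda\int_0^\tau u\big(x,\,p-g(\omega+t)+g(\omega)\big)\,dt .\]
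Let $b$ and $b'$ be the lengths, counted in letters, covered so far in plateaux and in complete sweeps. They do not depend on $p$. The complete sweeps contribute $b'u_n(x,p)$, and an unfinished sweep at most $2\mathsf na$.

Suppose that the first group of sweeps is not yet complete. If it has started, then $b\ge\delta L=\ell\mathsf n$, so that $2\mathsf na\le\delta bc_0$. In any case,
\[\Phi_\tau(p)=(1+O(\delta))\big(b\,u(x,p)+b'a\big).\]
Suppose next that $j\ge1$ groups are complete. Then $b'\ge j\ell\mathsf n$ and $b\le(j+1)L\le2b'/\delta$. The plateaux contribute at most $bW\le2\delta b'a$, and so does an unfinished sweep. Thus $\Phi_\tau(p)=(1+O(\delta))\,b'a$.

Consequently, if $(x,q)$ also satisfies \eqref{goodpair},
\begin{equation}\label{Phi}
\Big|\log\frac{\Phi_\tau(p)}{\Phi_\tau(q)}\Big|\le
\begin{cases}\rho_\infty^X(x,p,q)+O(\delta)&\text{for all }\tau>0,\\ O(\delta)&\text{for }\tau\ge1.\end{cases}
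\end{equation}

\emph{Step 2: choice of $T_0$.} Take $\theta>0$ such that, outside a set of pairs of measure $\delta$, the point $p$ is at distance at least $\theta$ from all the $G$-translates of the graph through $x$. For these pairs and $\xi\in G$, the functions
\[f_\xi(z')=\dist\big((z',\,y+F(z')-F(z)+\xi),\,p\big)^{-d}\]
are bounded by $\theta^{-d}$ and uniformly Lipschitz, and $\int f_\xi=u(x,p-\xi)$. By unique ergodicity there is $T_*$ such that their averages along any segment of duration $T_*$ of the linear flow of slope $\alpha$ are within $\delta c_0/2$ of their integrals. The same holds, with error $\delta c_0$, for all slopes in a neighbourhood $I$ of $\alpha$. Put $T_0=2T_*\theta^{-d}/(\delta c_0)$.

\emph{Step 3: choice of $X'$.} Let an open neighbourhood $\cU$ of $X$ be given. Choose a rational $j/J$ in the interior of $I$, with $J$ large and $X_{F,j/J}\in\cU$. The function $\omega(z)=Jz_2-jz_1$ is uniformly distributed on $\T$. The set $Z=\{(z,y):\omega(z)\in\Lambda^{-1}\Z\}$ is closed and null. Choose $\theta'>0$ such that its $2\theta'$-neighbourhood has measure at most $\delta$. Then take $\eta<\min(\theta',\delta/(2\Lambda))$ so small that
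\begin{equation}\label{eta}
(6\eta\Lambda/\delta)\,(\theta^{-d}+\theta'^{-d})\le\delta c_0 .
\end{equation}
Let $\tilde g:\T\to\R^{d-2}$ be smooth, and equal to $g$ modulo $\Z^{d-2}$ outside the $\eta$-neighbourhood of $\Lambda^{-1}\Z$. For an irrational $\alpha'\in I$ with $\lambda=J\alpha'-j>0$, put
\[X'=X_{F+\tilde g\circ\omega,\,\alpha'}=X_{F,\alpha'}+\lambda\,(0,0,\tilde g'\circ\omega).\]
We take $\lambda$ so small that $X'\in\cU$ and $\Lambda\lambda T_*\theta^{-d}\le\delta c_0$.

\emph{Step 4: proof of (1).} Suppose that $\omega=\omega(z)$ is good, that $(x,p)$ is not excluded in Steps 1 and 2, and that $\dist(p,Z)\ge2\theta'$. This discards a set of pairs of measure $O(\delta)$. With $z_t=z+t(1,\alpha')$, the $X'$-orbit of $x$ is
\[\big(z_t,\ y+F(z_t)-F(z)+\tilde g(\omega+\lambda t)-\tilde g(\omega)\big).\]
As $\omega$ is good, the times at which $\omega+\lambda t$ is within $\eta$ of $\Lambda^{-1}\Z$ make up a proportion at most $6\eta\Lambda/\delta$ of any interval $[0,T]$. At these times the orbit is at distance at least $\theta'$ from $p$. By \eqref{eta}, replacing $\tilde g$ by $g$ therefore changes $U_T^{X'}(x,p)/T$ by at most $\delta c_0$.

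The function $g(\omega+\lambda t)$ is constant on at most $2+\Lambda\lambda T$ intervals which partition $[0,T]$. Cut each of them into segments of duration $T_*$ and a remainder. For $T\ge T_0$, Step 2 gives
\[\frac{U_T^{X'}(x,p)}T=\frac{\Phi_{\lambda T}(p)}{\Lambda\lambda T}+O(\delta c_0).\]
The main term is at least $c_0$, so (1) follows from \eqref{Phi}.

\emph{Step 5: proof of (2).} As $J\to\infty$, the pair $(z',\omega(z'))$ equidistributes in $\T^2\times\T$. So if $J$ was taken large enough, the lift of Lebesgue measure to the graph of $F+g\circ\omega$ is $\delta$-close to a $G'$-invariant measure which projects to Lebesgue measure on $\T^2$. Any such measure is $O(\delta)$-close to $m$. Finally, $\Gamma'_x$ is obtained from this lift by a translation and a modification on a set of measure $2\eta\Lambda\le\delta$.
\end{proof}

\subsection{Proof of Theorem~\ref{example}}

Let $\eps_j=2^{-j}$. We construct fields $Y_j\in\cC$, increasing times $t_j\ge j$, and nested closed $C^\infty$ neighbourhoods $\cU_j$ of $Y_j$, of diameter at most $\eps_j$ for a complete metric. Let $Y_1$ be given by Lemma~\ref{step}, applied with $\eps_1$ to any element of $\cC$.

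Given $Y_j$, let $t_j$ exceed the time $T_0$ associated with $(Y_j,\eps_{j+1})$. We take it so large that all the measures $\nu_{t_j}^x/t_j$ of $Y_j$ are $2\eps_j$-close to $m$. For $j\ge2$, the two previous applications of the lemma give
\[\sup_{t_{j-1}\le T\le t_j}\rho_T^{Y_j}\le3\eps_j\quad\text{outside a set of measure }3\eps_j .\]
Both properties hold, with all bounds replaced by $4\eps_j$, for every field in a small enough $\cU_j$. For the second one, restrict to a compact set of triples in which $p$ and $q$ avoid the orbit segment of $x$ of duration $t_j$. On such a set the potentials depend continuously on the field. Now use Lemma~\ref{step} to choose $Y_{j+1}$ in the interior of $\cU_j$.

The fields $Y_j$ converge to a $C^\infty$ field $X_0$ which preserves $m$ and belongs to every $\cU_j$. Any invariant probability measure of $X_0$ is an average of the measures $\nu_{t_j}^x/t_j$, hence is $4\eps_j$-close to $m$ for every $j$. So $X_0$ is uniquely ergodic. By the Borel--Cantelli lemma, $\rho_T^{X_0}\to0$ almost everywhere. \qed

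\begin{thebibliography}{99}

\bibitem{Aa1} J. Aaronson, \emph{On the ergodic theory of non-integrable functions and infinite measure spaces}, Israel J. Math. 27 (1977), 163--173.

\bibitem{Aa2} J. Aaronson, \emph{An introduction to infinite ergodic theory}, Amer. Math. Soc., 1997.

\bibitem{ATZ} J. Aaronson, M. Thaler and R. Zweim\"uller, \emph{Occupation times of sets of infinite measure for ergodic transformations}, Ergodic Theory Dynam. Systems 25 (2005), 959--976.

\bibitem{AG} M. Andersson and P.-A. Guih\'eneuf, \emph{Historic behaviour vs. physical measures for irrational flows with multiple stopping points}, arXiv:2010.08945.

\bibitem{AK} D. V. Anosov and A. B. Katok, \emph{New examples in smooth ergodic theory. Ergodic diffeomorphisms}, Trans. Moscow Math. Soc. 23 (1970), 1--35.

\bibitem{AS} M. Auer and T. I. Schindler, \emph{Trimmed ergodic sums for non-integrable functions with power singularities over irrational rotations}, arXiv:2503.22242.

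\bibitem{Be} J. Beck, \emph{Probabilistic Diophantine approximation, I. Kronecker sequences}, Ann. of Math. 140 (1994).

\bibitem{CL} D. Coates and S. Luzzatto, \emph{Persistent non-statistical dynamics in one-dimensional maps}, Comm. Math. Phys. 405 (2024).

\bibitem{CMT} D. Coates, I. Melbourne and A. Talebi, \emph{Natural measures and statistical properties of non-statistical maps with multiple neutral fixed points}, arXiv:2407.07286.

\bibitem{CS} D. Coates and T. I. Schindler, \emph{Almost sure behaviour of empirical measures for intermittent maps whose return time distribution is $1$-regularly varying}, arXiv:2611.15955.

\bibitem{DF} D. Dolgopyat and B. Fayad, \emph{Limit theorems for toral translations}, Proc. Sympos. Pure Math. 89 (2015); arXiv:2006.11748.

\bibitem{KS} A. Kanigowski and T. I. Schindler, \emph{The influence of the maximal summand on ergodic sums of non-integrable observables over rotations}, arXiv:2508.18216.

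\bibitem{Ka} A. Katok, \emph{Interval exchange transformations and some special flows are not mixing}, Israel J. Math. 35 (1980), 301--310.

\bibitem{KR} M. Keane and G. Rauzy, \emph{Stricte ergodicit\'e des \'echanges d'intervalles}, Math. Z. 174 (1980), 203--212.

\bibitem{KiSo} S. Kiriki and T. Soma, \emph{Takens' last problem and existence of non-trivial wandering domains}, Adv. Math. 306 (2017), 524--588.

\bibitem{Ru} D. Ruelle, \emph{Historical behaviour in smooth dynamical systems}, in: Global analysis of dynamical systems, Inst. Phys., Bristol, 2001, 63--66.

\bibitem{SSV} R. Saghin, W. Sun and E. Vargas, \emph{On Dirac physical measures for transitive flows}, Comm. Math. Phys. 298 (2010), 741--756.

\bibitem{St} E. M. Stein, \emph{Singular integrals and differentiability properties of functions}, Princeton Univ. Press, 1970.

\bibitem{Ta1} F. Takens, \emph{Heteroclinic attractors: time averages and moduli of topological conjugacy}, Bol. Soc. Brasil. Mat. 25 (1994), 107--120.

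\bibitem{Ta2} F. Takens, \emph{Orbits with historic behaviour, or non-existence of averages}, Nonlinearity 21 (2008), T33--T36.

\bibitem{Ul} C. Ulcigrai, \emph{Mixing of asymmetric logarithmic suspension flows over interval exchange transformations}, Ergodic Theory Dynam. Systems 27 (2007), 991--1035.

\end{thebibliography}

\end{document}
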